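\documentclass[prl]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Sharp Bounds on the Spectral Gap of the Anti-Ferromagnetic
Lipkin-Meshkov-Glick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral gap of the antiferromagnetic Lipkin-Meshkov-Glick (LMG)
Hamiltonian $\chi_1^2J_x^2+\chi_2^2J_y^2+hJ_z$ is studied in the multiplet of
maximal angular momentum of $N$ spins. At the supersymmetric point
$h=\chi_1\chi_2$ we prove, for every even $N$, that the gap equals
$N\chi_1\chi_2$ up to an error between $-2(\chi_1-\chi_2)^2$ and
$(\chi_1-\chi_2)^2$. Both constants are the best possible. We then remove the
assumption of supersymmetry. For every $N$, even or odd, and every $h>0$ we
obtain an explicit positive lower bound, which is attained for all odd $N$ at
$h=2\chi_1\chi_2$. For $N\geq6$ we determine the gap for all fields and all
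anisotropies, up to a bounded multiple of $(\chi_1-\chi_2)^2$. The proofs
use a representation of the model by a differential operator on a circle and
involve no large-$N$ approximation.
\end{abstract}

\maketitle

\section{Introduction}

The model of Lipkin, Meshkov and Glick (LMG) \cite{Lipkin} began as a test case
for many-body methods in nuclear physics. It also describes two-mode
condensates \cite{Cirac} and trapped ions \cite{UF}, where its spectral gap
limits the speed at which entangled states can be prepared adiabatically. We
write the antiferromagnetic Hamiltonian as
\begin{equation}
H=\chi_1^2J_x^2+\chi_2^2J_y^2+hJ_z ,\qquad \chi_1\geq\chi_2\geq0,\quad h\geq0,
\label{H}
\end{equation}
where $J_x,J_y,J_z$ are the collective operators of $N$ spins $1/2$. As in
Refs.~\cite{UF,Unanyan}, we work in the multiplet $J=N/2$. The eigenvalues,
counted with multiplicity, are $E_0\leq E_1\leq\dots\leq E_N$, and the gap is
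$\Delta E=E_1-E_0$. Three combinations of the couplings will be used throughout:
\begin{equation}
\kappa=\chi_1\chi_2,\qquad c=\chi_1^2+\chi_2^2,\qquad
d=(\chi_1-\chi_2)^2=c-2\kappa .
\end{equation}
The parameters of Ref.~\cite{Unanyan} are $\lambda=h/\kappa$,
$\chi_1=\Omega_0\cosh\gamma$ and $\chi_2=\Omega_0\sinh\gamma$.

Unanyan and Fleischhauer \cite{UF} found that for even $N$ the model is
supersymmetric (SUSY) at $h=\kappa$, and they estimated its gap by means of
Temple's formula. Unanyan \cite{Unanyan} constructed the supercharges and proved
that at this point
\begin{equation}
\Delta E\geq c=\Omega_0^2\cosh2\gamma .
\label{old}
\end{equation}
His variational and numerical results suggest that the gap is in fact close to
$N\kappa$ for large $N$. He also gave a second lower bound, the smaller of
$J\chi_2(\chi_1+\chi_2)$ and $(5J-4)\chi_2^2-(J-2)\kappa$. It falls short of
$N\kappa$ by at least $J\chi_2(\chi_1-\chi_2)$, and it is negative for large $J$
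if $\chi_1>5\chi_2>0$. The improvement of these bounds was left open.

For other fields the results known to us are asymptotic. The large-$N$ spectrum
was studied in Refs.~\cite{VMD,RVM}. A theorem of Manai and Warzel
\cite[Theorem 2.3]{MW} on mean-field Hamiltonians with a unique classical
minimum gives, in our multiplet,
$\Delta E=\sqrt{(h+N\chi_1^2)(h+N\chi_2^2)}+o(N)$ when $h/N>0$ is kept fixed.
This does not reach the SUSY point, where $h/N\to0$ and the model approaches a
first-order transition \cite{VMD}. The aim of this paper is to determine the
gap at finite $N$, with an error that grows neither with $N$ nor with $h$.

First, we show that at the SUSY point, for every even $N\geq2$,
\begin{equation}
N\kappa-2d\;\leq\;\Delta E\;\leq\;N\kappa+d .
\label{R1}
\end{equation}
Equivalently, $\Delta E/\Omega_0^2-J\sinh2\gamma$ lies between $-2e^{-2\gamma}$
and $e^{-2\gamma}$. Neither constant can be improved. For small $N\kappa/d$ we
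complement (\ref{R1}) by
\begin{equation}
\Delta E\geq c+\zeta,\qquad\text{where }\zeta\geq0\text{ solves}\quad
\zeta^2+\left(12c+|N-14|\kappa\right)\zeta=2(N-2)(N+4)\kappa^2 .
\label{R1b}
\end{equation}
This is strictly stronger than (\ref{old}) whenever $N\geq4$ and $\kappa>0$, and
it is exact to second order in $\kappa$.

Second, we prove that the model is gapped for every $N\geq1$ and every $h>0$:
\begin{equation}
\Delta E\geq\frac{N+1}{2}\,h\quad\text{for }h\leq2\kappa,\qquad\qquad
\Delta E\geq\Gamma\quad\text{for }h\geq2\kappa,
\label{R2}
\end{equation}
where
\begin{equation}
\Gamma=\sqrt{\left[h+(N+1)\chi_1^2\right]\left[h+(N+1)\chi_2^2\right]
+(\chi_1^2-\chi_2^2)^2}\;-\;c .
\label{Gamma}
\end{equation}
The two bounds coincide at $h=2\kappa$, where they are equalities for every odd
$N$ and every anisotropy.

Third, we extend the estimate (\ref{R1}) to all fields and both parities of $N$.
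For every $N\geq6$,
\begin{equation}
\omega-\frac{9(N-1)}{4(N-5)}\,d\;\leq\;\Delta E\;\leq\;\omega+4d,\qquad
\omega=\begin{cases}
Nh, & 0\leq h\leq\kappa,\\
(N-1)\kappa+h, & \kappa\leq h\leq2\kappa,\\
\Gamma, & h\geq2\kappa .
\end{cases}
\label{R3}
\end{equation}
The eigenvalues and all these bounds are continuous in the parameters. In the
proofs we may therefore assume $\chi_1>\chi_2>0$.

\section{Supersymmetry and the LMG model on a circle}

Quadratic spin Hamiltonians can be mapped to periodic differential equations
\cite{UZ}, and Ince's equation \cite{Magnus} has been used for level crossings
of a biaxial spin \cite{NonKramers}. We derive a form of this correspondence
that is adapted to the SUSY point.

Put $u=(\chi_1+\chi_2)/2$ and $v=(\chi_1-\chi_2)/2$, so that $\kappa=u^2-v^2$ and
$d=4v^2$. After a rotation by $\pi/2$ about the $z$ axis,
\begin{equation}
H=(uJ_+-vJ_-)(uJ_--vJ_+)+(h-\kappa)J_z .
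\label{fact}
\end{equation}
We realize the multiplet on homogeneous polynomials of degree $N$ in $X,Y$, with
$J_+=X\partial_Y$ and $J_-=Y\partial_X$. The monomial $X^lY^{N-l}$ has
$m_z=l-J$. Restricting the polynomials to the ellipse
$X=\sqrt u\sin(\theta/2)$, $Y=\sqrt v\cos(\theta/2)$, we obtain the span of the
functions $e^{im\theta}$, $m=-J,\dots,J$, on which
\[
J_z=\sin\theta\,\partial_\theta-J\cos\theta,\qquad
J_\pm=(u/v)^{\pm1/2}\left[J\sin\theta+(\cos\theta\mp1)\partial_\theta\right].
\]
Write $x=\cos\theta$ and $p=c-2\kappa x$, and note that $p\geq d>0$. The two
factors in (\ref{fact}) are
$(N\kappa\sin\theta-p\,\partial_\theta)/(2\sqrt{uv})$ and
$2\sqrt{uv}\,\partial_\theta$. Hence $H$ acts as
\begin{equation}
L=-p\,\partial_\theta^2+B\sin\theta\,\partial_\theta-Gx,\qquad
B=(N-1)\kappa+h,\qquad G=J(h-\kappa).
\label{L}
\end{equation}
We shall also need the combination
\begin{equation}
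K=G-\frac{B-\kappa}{2}=\frac{N-1}{2}(h-2\kappa)
\label{K}
\end{equation}
and the action of $L$ on Fourier modes,
\begin{equation}
Le^{im\theta}=cm^2e^{im\theta}+\alpha_me^{i(m+1)\theta}
+\alpha_{-m}e^{i(m-1)\theta},\qquad
\alpha_m=\tfrac12\left(Bm-2\kappa m^2-G\right).
\label{Fourier}
\end{equation}

The operator has the Sturm-Liouville form $Lf=-\rho^{-1}(p\rho f')'-Gxf$, with
the weight $\rho=p^{-1-B/(2\kappa)}$. The oscillation theorem for such operators
\cite[Chs.~2 and 3]{Eastham} states that the periodic eigenvalues
$\mu_0,\mu_1,\dots$ and the antiperiodic eigenvalues $\mu_1',\mu_2',\dots$ on
$[0,2\pi]$ are ordered as
\[
\mu_0<\mu_1'\leq\mu_2'<\mu_1\leq\mu_2<\mu_3'\leq\dots
\]
The real eigenfunctions have no zeros for $\mu_0$, $2k-1$ zeros per period for
$\mu'_{2k-1},\mu'_{2k}$, and $2k$ zeros for $\mu_{2k-1},\mu_{2k}$. A nonzero
function in our multiplet has at most $N$ zeros per period. Counting dimensions,
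we find that the spectrum of $H$ is $\mu_0,\dots,\mu_N$ for even $N$ and
$\mu_1',\dots,\mu'_{N+1}$ for odd $N$.

For $a,b\in\{0,1\}$ let $\epsilon_{ab}$ be the lowest eigenvalue of $L$ on
$[0,\pi]$ with the boundary condition $a$ at $0$ and $b$ at $\pi$. Here $0$
stands for $f'=0$ and $1$ for $f=0$. The corresponding eigenfunctions are
positive on $(0,\pi)$. Extending them by reflection and counting zeros, we get
$\epsilon_{00}=\mu_0$, $\{\epsilon_{01},\epsilon_{10}\}=\{\mu_1',\mu_2'\}$ and
$\epsilon_{11}\in\{\mu_1,\mu_2\}$. For both parities of $N$ it follows that
$\epsilon_{00}\leq E_0\leq\epsilon_{01}$ and
$\epsilon_{10}\leq E_1\leq\epsilon_{11}$, that is
\begin{equation}
\epsilon_{10}-\epsilon_{01}\;\leq\;\Delta E\;\leq\;\epsilon_{11}-\epsilon_{00}.
\label{sandwich}
\end{equation}

At the SUSY point $G=0$, and so $\alpha_0=0$. For even $N$ the matrix
(\ref{Fourier}) is then block triangular, with a zero for $m=0$ and two identical
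blocks for $m>0$ and $m<0$. This is the two-fold degeneracy of
Ref.~\cite{Unanyan}. In particular $E_0=0$ and $\mu_1=\mu_2$, so that
\begin{equation}
\Delta E=\epsilon_{11}\qquad(h=\kappa,\ N\text{ even}).
\label{susy}
\end{equation}

The eigenvalues $\epsilon_{ab}$ will be estimated by Barta's inequality
\cite{Barta}. Let $f$ be twice continuously differentiable on $[0,\pi]$,
positive on $(0,\pi)$, and subject to the boundary conditions $(a,b)$. Then its
local energy $\mathcal E[f]=Lf/f$ satisfies
\begin{equation}
\inf\mathcal E[f]\leq\epsilon_{ab}\leq\sup\mathcal E[f],
\label{Barta}
\end{equation}
because $(L-\epsilon_{ab})f$ is orthogonal to the positive eigenfunction. Most
of our trial functions have the form
\begin{equation}
f=\sin^a\frac\theta2\,\cos^b\frac\theta2\,
\exp\int_0^\theta\frac{q\sin\theta}{p}\,d\theta ,
\label{trial}
\end{equation}
where $q$ is a smooth function of $x\in[-1,1]$. They satisfy the boundary
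conditions $(a,b)$, and differentiation gives
\begin{equation}
\mathcal E[f]=\frac{(a+b)^2}{4}p-Gx+\frac{B-2q}{2}\left[a-b+(a+b)x\right]-xq
+(1-x^2)\left[\frac{dq}{dx}+\frac{q(B+2\kappa-q)}{p}\right].
\label{local}
\end{equation}
Finally, since $\|J_z\|=J$, the gap at two different fields obeys
\begin{equation}
|\Delta E(h)-\Delta E(h')|\leq N|h-h'| .
\label{Lip}
\end{equation}

\section{Upper bounds for the spectral gap}

\subsection{Intermediate fields}

Let $\kappa\leq h\leq2\kappa$ and $N\geq2$, so that $G\geq0$. The trial function
$f=1$ gives $\epsilon_{00}\geq-G$. For $f=\sin\theta$ the local energy is
$c+(B-G-2\kappa)x$. Its slope, $B-G-2\kappa=(J-1)(3\kappa-h)$, is non-negative,
and hence $\epsilon_{11}\leq B-G+d$. By (\ref{sandwich}),
\begin{equation}
\Delta E\leq(N-1)\kappa+h+d .
\label{up1}
\end{equation}
At $h=\kappa$ this is the upper bound in (\ref{R1}).

\subsection{Strong fields}

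Let $h\geq2\kappa$, so that $K\geq0$, and let $\eta\geq0$ be the root of
\begin{equation}
2\eta(B+c+\eta)=Kd .
\label{eta}
\end{equation}
Then $B+2\eta=\sqrt{(B+c)^2+2Kd}-c$, and expanding the radicand shows that
$B+2\eta=\Gamma$. Since
\[
\frac{d}{dx}\,\frac{1-x^2}{p}=-\frac{2x}{p}+\frac{2\kappa(1-x^2)}{p^2}
\geq-\frac2d ,
\]
the function
\begin{equation}
W(x)=-\eta(B+2\kappa+\eta)\frac{1-x^2}{p}\qquad\text{satisfies}\qquad
\frac{dW}{dx}\leq K-2\eta .
\label{W}
\end{equation}
For $a=b=0$ and $q=-\eta$, formula (\ref{local}) gives
$\mathcal E=(\eta-G)x+W$. This is non-increasing in $x$, by (\ref{W}) and
$G\geq K$. Its minimum is therefore at $x=1$, and
\begin{equation}
\epsilon_{00}\geq\eta-G .
\label{e00}
\end{equation}

To bound $\epsilon_{11}$ we take $f=\sin\theta\,(1+x)^\nu$ with $\nu=\nu_0+3/4$
and $\nu_0=2\eta/d$. With $y=1-x$ we find
\[
\mathcal E[f]=p\left[1+\frac{3\nu}{2}-\nu\left(\nu+\frac12\right)
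\frac{y}{2-y}\right]+B-G-y\left[B(1+\nu)-G\right].
\]
Using $p=d+2\kappa y$ and $p/(2-y)\geq d/2$, we obtain
$\mathcal E[f]\leq B-G+d(1+3\nu/2)+\Lambda y$, where
\[
\Lambda=\kappa(2+3\nu)-\frac d2\,\nu\left(\nu+\frac12\right)-B(1+\nu)+G
=\frac54\left(3\kappa+4\kappa\nu_0-B\right)-\frac{15}{32}d .
\]
The last equality follows from (\ref{K}) and from (\ref{eta}) in the form
$K=\nu_0(B+c+d\nu_0/2)$.

The non-negative numbers $(N-1)\kappa$ and $h-2\kappa$ have the product
$2\kappa K$ and the sum $B-2\kappa$. Hence $4\kappa K\leq(B-2\kappa)^2/2$, and
$4\kappa\nu_0\leq4\kappa K/(B+c)\leq(B-2\kappa)/2$. For $N\geq3$ we have
$B\geq4\kappa$, and so $\Lambda\leq0$. Thus
$\epsilon_{11}\leq B-G+3\eta+17d/8$. Together with (\ref{e00}) this gives
\begin{equation}
\Delta E\leq\Gamma+\frac{17}{8}d\qquad(h\geq2\kappa,\ N\geq3).
\label{up2}
\end{equation}

\subsection{Weak fields}

For odd $N$, Kramers' theorem gives $\Delta E(0)=0$. By (\ref{Lip}) we then have
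$\Delta E\leq Nh$.

For even $N\geq4$ we use the Hamiltonian in its original form (\ref{H}), denoted
by $H_0$ at zero field. The SUSY ground states \cite{UF}
$\Psi_\pm=e^{\mp\gamma J_z}|m_x=0\rangle$ satisfy
$(H_0\pm\kappa J_z)\Psi_\pm=0$. Let $\langle\cdot\rangle$ denote the average in
$|m_x=0\rangle$, a state in which $J_z$ is symmetrically distributed. The vectors
$\Psi_++\Psi_-$ and $\Psi_+-\Psi_-$ are orthogonal and are not coupled by $H_0$.
Their mean energies are
\[
\kappa\,\frac{\langle J_z\sinh2\gamma J_z\rangle}
{\langle\cosh2\gamma J_z\rangle\pm1}.
\]
Now $m\sinh2\gamma m\leq J\coth(\gamma J)\,(\cosh2\gamma m-1)$ for $|m|\leq J$.
The min-max principle therefore yields
\[
E_1(0)\leq\kappa J\coth\gamma J=\kappa J+\frac{2\kappa J}{e^{2\gamma J}-1}
\leq\kappa J+\frac{4\kappa}{e^{4\gamma}-1}=\kappa J+d .
\]
The sum $E_0+E_1$ is an even function of $h$. It is also concave, being the
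minimum of $\mathrm{Tr}\,PH$ over orthogonal projections $P$ of rank two. Its
value at $h=0$ is thus at least its value $\Delta E(\kappa)$ at $h=\kappa$.
Consequently
\[
\Delta E(0)=2E_1(0)-\left[E_0(0)+E_1(0)\right]\leq N\kappa+2d-\Delta E(\kappa).
\]
The lower bound in (\ref{R1}), which is proved independently in the next
section, shows that $\Delta E(0)\leq4d$. Hence $\Delta E\leq Nh+4d$ by
(\ref{Lip}). With (\ref{up1}) and (\ref{up2}), this covers the upper bound in
(\ref{R3}).

\section{Lower bounds for the spectral gap}

\subsection{The supersymmetric point}

Let $h=\kappa$ and let $N$ be even. By (\ref{susy}) we only have to bound
$\epsilon_{11}$. Inserting $a=b=1$ and $q=[(N-2)\kappa-\zeta x]/3$ into
(\ref{local}), we get
\[
\mathcal E=c+\zeta+\frac{1-x^2}{9p}\left[2(N-2)(N+4)\kappa^2-12c\zeta
-(N-14)\kappa\zeta x-\zeta^2x^2\right].
\]
The definition of $\zeta$ makes the bracket non-negative for $|x|\leq1$, which
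proves (\ref{R1b}). For small $\kappa$ we have
$\zeta\simeq(N-2)(N+4)\kappa^2/(6c)$. This equals the second-order shift
$-\alpha_1\alpha_{-2}/(3c)$ obtained from (\ref{Fourier}).

The bound (\ref{R1}) needs trial functions that treat all anisotropies at once.
We introduce the non-negative variables
\[
\sigma=\sin^2\frac\theta2,\qquad \tau=\frac dp\cos^2\frac\theta2,\qquad
t=\frac{\kappa\sin^2\theta}{p},
\]
for which $\sigma+\tau+t=1$ and $4\kappa\sigma\tau=d\,t$. The derivative
$D=\sin\theta\,\partial_\theta$ acts on them by
\[
D\sigma=2\sigma(1-\sigma),\qquad D\tau=-2\tau(1-\tau),\qquad
Dt=2(\tau-\sigma)t .
\]
For later use we keep $h$ arbitrary and put $n=B/\kappa$. Then
\[
L=-\frac{d}{4\sigma\tau}\left[D^2-(1-2\sigma)D\right]+BD-Gx .
\]
If $Df/f=1+\sigma Z(t)$, with a dot denoting $d/dt$, substitution gives
\begin{align}
\mathcal E[f]&=B-Gx+\frac{d}{4\tau}F,\qquad
F=F_0(t)+\tau\left(Z^2-4t\dot Z\right),\label{F}\\
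F_0(t)&=(nt-3)Z-2-(1-t)Z^2+2t(1-t)\dot Z .\label{F0}
\end{align}
The advantage of this form is that $F$ contains no coupling constants other than
$n$ and is linear in $\tau$.

At the SUSY point $n=N$. For $N\geq8$ we choose
\[
Z=kt-2,\qquad k=\frac{2(5N-4)}{15},
\]
which is the function (\ref{trial}) with $a=b=1$ and $q=k\kappa\sigma$. We claim
that $F+8\tau\geq0$. For fixed $t$ it suffices to check the end points of the
interval $0\leq\tau\leq1-t$. At $\tau=0$,
\[
F=t\left[(3k-2N+4)+(N-k-6)kt+k^2t^2\right]
\geq t\left[\frac{12}{5}-\frac{14}{5}kt+k^2t^2\right]\geq0 ,
\]
since $3k-2N+4=12/5$ and $N-k-6\geq-14/5$. At $\tau=1-t$,
\[
F+8\tau=12-(2N+5k+8)t+k(N+2)t^2 .
\]
The discriminant of this quadratic polynomial is
$-\frac{32}{45}(N-8)(5N+14)\leq0$. The claim follows, and (\ref{F}) gives
$\epsilon_{11}\geq N\kappa-2d$.

There remain the values $N=2,4,6$. The odd functions of $\theta$ correspond to
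odd $l=J+m_z$, so $\Delta E$ is the lowest eigenvalue of the block
$l=1,3,\dots,N-1$ of (\ref{fact}). This block is tridiagonal, with
\begin{equation}
H_{ll}=u^2l(N-l+1)+v^2(l+1)(N-l),\qquad
H_{l,l+2}^2=u^2v^2(l+1)(l+2)(N-l)(N-l-1).
\label{block}
\end{equation}
For $N=2$ it gives $\Delta E=2\kappa+d$. In the other two cases we subtract
$N\kappa-2d=Nu^2-(N+8)v^2$ from the diagonal and show that the result is
positive definite. For $N=4$ the diagonal becomes $(18v^2,\,2u^2+16v^2)$, and
the determinant is $288v^4>0$. For $N=6$ it becomes
$(24v^2,\,6u^2+26v^2,\,4u^2+20v^2)$, and both squared off-diagonal elements are
$120u^2v^2$. Eliminating the first and the last row leaves
\[
6u^2+26v^2-\frac{120u^2v^2}{24v^2}-\frac{120u^2v^2}{4u^2+20v^2}
=\frac{u^4+u^2v^2+130v^4}{u^2+5v^2}>0 .
\]
This completes the proof of (\ref{R1}).

To see that (\ref{R1}) is sharp, we apply second-order perturbation theory in
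$v$ to the level $l=1$ of (\ref{block}). For fixed even $N$ and $\chi_2\to\chi_1$
it gives
\begin{equation}
\Delta E=N\kappa-\frac{N}{2(N-3)}\,d+O(d^2/\kappa).
\label{pert}
\end{equation}
The coefficient of $d$ is $1$ for $N=2$ and $-2$ for $N=4$, so both constants in
(\ref{R1}) are optimal. The coefficient vanishes for no $N$, so the order $d$ of
the error cannot be improved either.

\subsection{A gap for every $N$ and every field}

We now prove (\ref{R2}) by bounding $\epsilon_{10}-\epsilon_{01}$ from below.
The argument rests on a monotonicity property of Sturm comparison type, valid
for arbitrary real $B$ and $G$. Let $f$ have the form (\ref{trial}), let $U$ be
smooth on $[0,\pi]$ and positive on $(0,\pi)$, and let $U'$ vanish at both ends.
Suppose that $(L-E)(fU)=\beta f$, with constants $E$ and $\beta\geq0$. Then
\begin{equation}
\begin{split}
\mathcal E[f]\text{ non-increasing in }\theta\ &\Longrightarrow\ U'\geq0,\\
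\mathcal E[f]\text{ non-decreasing in }\theta\ &\Longrightarrow\ U'\leq0 .
\end{split}
\label{mono}
\end{equation}
Indeed, $\Phi=p\rho f^2U'$ vanishes at both ends and obeys
\[
\Phi'=\rho f^2U\left(\mathcal E[f]-E-\beta/U\right).
\]
Suppose that $\Phi<0$ on some maximal interval. On it $\Phi'$ must be negative at
one point and positive at a later one. But $U$ decreases there, so under the
first hypothesis the last factor is non-increasing, which is a contradiction.
The second implication follows in the same way from an interval with $\Phi>0$.

Let $f_0$ and $f_1$ be the positive eigenfunctions belonging to $\epsilon_{01}$
and $\epsilon_{10}$.

We begin with $h\geq2\kappa$, and take $f$ from (\ref{trial}) with $a=0$, $b=1$
and $q=-\eta$. By (\ref{local}) and (\ref{K}),
$\mathcal E[f]=\mathrm{const}+(2\eta-K)x+W$. By (\ref{W}) this is non-increasing
in $x$, and hence non-decreasing in $\theta$. We apply (\ref{mono}) with
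$U=f_0/f$ and $\beta=0$. With $T=\tan(\theta/2)$ the result is
\[
-2p\,f_0'/f_0\geq-2p\,f'/f=pT+2\eta\sin\theta .
\]
The function $f_0T$ is smooth and satisfies the boundary conditions $(1,0)$,
since $f_0$ and $T$ are both odd about $\pi$. Using $T'=T/\sin\theta$ and
$T''=TT'$, we obtain
\[
\mathcal E[f_0T]=\epsilon_{01}+B+\frac{-pT-2p\,f_0'/f_0}{\sin\theta}
\geq\epsilon_{01}+B+2\eta .
\]
Hence $\epsilon_{10}-\epsilon_{01}\geq\Gamma$, which is the second bound in
(\ref{R2}).

For $0<h\leq2\kappa$ we pass to the conjugate Fourier series. The coefficients
of
\[
f_0=\sum_{m=1/2,3/2,\dots}w_m\cos m\theta
\]
decay rapidly. Since $f_0>0$ on $(0,\pi)$, we may normalize them by $w_{1/2}=1$.
Define $\tilde f=\sum_m w_m\sin m\theta$. According to (\ref{Fourier}), $L$ acts
on cosines and on sines by the same matrix, except for the sign of the single
contribution
\[
\alpha_{-1/2}=-\frac{(N+1)h}{4}.
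\]
This structure is familiar from the theory of Ince's equation \cite{Magnus}. It
implies
\begin{equation}
(L-\epsilon_{01})\tilde f=\beta\sin\frac\theta2,\qquad\beta=\frac{(N+1)h}{2}.
\label{conj}
\end{equation}
Put $U=\tilde f/\sin(\theta/2)$ and $V=\rho f_1/\sin(\theta/2)$. Both are smooth
and even about $0$ and $\pi$. Let a bar denote the average over $[0,\pi]$ with
the probability density $(2/\pi)\sin^2(\theta/2)$, so that
$\overline U=w_{1/2}=1$. Multiplying (\ref{conj}) by $\rho f_1$ and integrating,
we find
\begin{equation}
(\epsilon_{10}-\epsilon_{01})\,\overline{UV}=\beta\,\overline V>0 .
\label{key}
\end{equation}
Thus $\epsilon_{10}\neq\epsilon_{01}$ for all $h>0$.

At $h=2\kappa$ we have $\alpha_{1/2}=-K/2=0$. Then $f_0$ and $f_1$ are
proportional to $\cos(\theta/2)$ and $\sin(\theta/2)$, and
$\epsilon_{10}-\epsilon_{01}=\beta$. This proves the equality in (\ref{R2}) for
odd $N$. By continuity in $h$ it also shows that $\epsilon_{10}>\epsilon_{01}$
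for all $h>0$. The Green's function of $L-\epsilon_{01}$ with the boundary
conditions $(1,0)$ is therefore positive, and (\ref{conj}) gives $U>0$ on
$(0,\pi)$.

Next we show that $U$ and $V$ are monotone in opposite directions. By
(\ref{local}), $\mathcal E[\sin(\theta/2)]=\mathrm{const}-Kx$. Since $K\leq0$,
this is non-increasing in $\theta$, and (\ref{mono}) gives $U'\geq0$. The
function $\rho f_1$ is an eigenfunction of the adjoint of $L$ with respect to
$d\theta$. This adjoint is again of the form (\ref{L}), with $B$ replaced by
$-B-4\kappa$ and $G$ by $G+B+2\kappa$. Its coefficient $K$ is
\[
G+\frac{3B+9\kappa}{2}=\frac{(N+3)(h+2\kappa)}{2}>0 .
\]
Applying (\ref{mono}) to the adjoint, with zero right-hand side, we get
$V'\leq0$.

For oppositely monotone functions, Chebyshev's integral inequality states that
$\overline{UV}\leq\overline U\;\overline V$. Since $\overline U=1$,
Eq.~(\ref{key}) gives $\epsilon_{10}-\epsilon_{01}\geq\beta$. This is the first
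bound in (\ref{R2}).

\subsection{The additive bound for weak and intermediate fields}

For $h\geq2\kappa$ the lower bound in (\ref{R3}) is contained in (\ref{R2}). Let
now $\kappa\leq h\leq2\kappa$ and $N\geq6$. Then $G\geq0$, $K\leq0$ and
$n=B/\kappa\geq N$. The local energy of $\cos(\theta/2)$ is
$\mathrm{const}-Kx$. It is largest at $x=1$, whence
\begin{equation}
\epsilon_{01}\leq\frac d4-G .
\label{e01}
\end{equation}
For $\epsilon_{10}$ we use (\ref{F}) with
\[
Z=(n-1)r-1,\qquad r=\frac{t}{1-t}.
\]
This is the function (\ref{trial}) with $a=1$, $b=0$ and
$q=(n-1)\kappa\sigma/(1-t)$, which is smooth because $1-t=\sigma+\tau>0$. We
have $t\dot Z=(n-1)r(1+r)$ and $1/(1-t)=1+r$, so that
\[
\frac{F_0}{1-t}=\left[(n-3)r-3\right]Z-2(1+r)-Z^2+2(n-1)r(1+r)=0
\]
identically. Therefore
\[
\mathcal E[f]=B-Gx+\frac d4\left[1-6(n-1)r+(n-1)(n-5)r^2\right]
\geq B-G+\frac d4\left[1-\frac{9(n-1)}{n-5}\right].
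\]
The ratio $(n-1)/(n-5)$ decreases with $n$. Subtracting (\ref{e01}) and using
(\ref{sandwich}), we arrive at
\[
\Delta E\geq(N-1)\kappa+h-\frac{9(N-1)}{4(N-5)}\,d .
\]
For $h\leq\kappa$ we start from this inequality at $h=\kappa$ and apply
(\ref{Lip}), which replaces $N\kappa$ by $Nh$. This completes the proof of
(\ref{R3}). In the same way (\ref{R1}) gives the sharper bound
$\Delta E\geq Nh-2d$ for every even $N$ and $h\leq\kappa$.

\section{Discussion and Conclusion}

We have determined the gap of the SUSY antiferromagnetic LMG model up to an
error that is independent of the number of spins, with optimal constants. In
particular $\Delta E/(N\chi_1\chi_2)\to1$ whenever
$N\chi_1\chi_2/(\chi_1-\chi_2)^2\to\infty$. The linear growth indicated by the
variational calculations of Ref.~\cite{Unanyan} is thus established at every
anisotropy with $\chi_2>0$.

The gap does not depend on supersymmetry or on the parity of $N$. The bounds
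(\ref{R2}) imply $\Delta E\geq\omega/2$ for all $N$ and $h$. Together with
(\ref{R3}) they give $\omega/2\leq\Delta E\leq\omega+4d$ on the whole parameter
range for $N\geq6$. In the regime $h\propto N$ of Ref.~\cite{MW}, the error
$o(N)$ is replaced by an explicit constant. The case $\chi_2=0$ is the repulsive
two-site Bose-Hubbard model. For it (\ref{R2}) and (\ref{up2}) locate the gap in
an interval of length $17\chi_1^2/8$, for all $N\geq3$ and all tunnelling rates.

All statements refer to a single multiplet. They apply to any other multiplet
with $N$ replaced by $2J$, but they do not compare different multiplets, whose
ground states are degenerate at the SUSY point \cite{VMD}. We do not claim that
the constants in (\ref{R3}) are optimal, or that $N\geq6$ is the exact range of
such an estimate. Some restriction on $N$ is necessary: for $N=2$ and $h=0$ the
gap is $\chi_1^2-\chi_2^2$, which is not bounded by a multiple of $d$.

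\end{document}
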